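\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{example}{\medskip\noindent{\bf Example}\hspace*{1em}}{\medskip}

\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\Stab}{\mathrm{Stab}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Din}{\Delta_{\rm in}}
\newcommand{\Dout}{\Delta_{\rm out}}
\newcommand{\Kin}{K_{\rm in}}
\newcommand{\Kout}{K_{\rm out}}

\begin{document}

\title{When is Majority the Most Rational Voting Rule?\\
Kalai's Conjecture for General Distributions of the Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
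Kalai~\cite{Kalai} conjectured that, whatever the distribution of the
individual preferences, majority has the highest probability of a rational
outcome among the neutral and symmetric generalized social welfare functions.
We prove this for three alternatives and every distribution in which each
ordering is as likely as its reverse. The result has no error term: if the
distribution has full support and the number of voters is odd and large, then
majority and its negation are the only maximizers. We also show that both
restrictions are necessary. The conjecture fails for every number $m\geq4$ of
alternatives, even for such distributions and for monotone rules. On three
alternatives, it fails for every other distribution of full support under
which the probability of Condorcet's paradox does not tend to zero. The
analogous statement on the probability of a Condorcet winner holds if and only
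if $m\leq4$. The main tools are a strengthening of Borell's Gaussian noise
stability inequality and harmonic analysis on the slices of the discrete cube.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ voters ranks $m$ alternatives, and that the rankings
are drawn independently from a distribution $\nu$ on the $m!$ linear orderings.
A {\it generalized social welfare function} (GSWF) uses the rankings to decide,
for each pair of alternatives, which of the two the society prefers. All the
GSWFs in this paper satisfy {\it Independence of Irrelevant Alternatives}: the
decision on a pair is a function of the $n$ individual preferences on that
pair, which we encode by a vector in $\{-1,1\}^n$. The outcome is
{\it rational} if the decisions form a linear ordering.

Condorcet observed that the majority rule may give an irrational outcome, and
by Arrow's theorem~\cite{Arrow} this defect is shared by essentially every
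rule other than a dictatorship. One may then ask which rule, among those that
treat the alternatives and the voters fairly, is irrational least often. We
use the following terms:
\begin{itemize}
\item A GSWF is {\it neutral} if it commutes with renaming the alternatives.
Equivalently, all the pairs are decided by the same function
$f:\{-1,1\}^n\to\{-1,1\}$, and $f$ is {\it odd}: $f(-x)=-f(x)$. We identify a
neutral GSWF with $f$.
\item It is {\it symmetric} if $f$ is preserved by a group of permutations
that acts transitively on the voters, and {\it monotone} if $f$ is
non-decreasing in each coordinate.
\item The distribution $\nu$ is {\it positive} if every ordering has positive
probability, and {\it even} if every ordering has the same probability as its
reverse.\footnote{Even distributions are also known as {\it dual cultures}.
On three alternatives, $\nu$ is even exactly when each voter is unbiased
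between every two alternatives; see the end of Section~3 in~\cite{Keller}.}
\end{itemize}
We denote the probability of a rational outcome by $R_\nu(f)$, and the
majority function on an odd number $n$ of voters by $\Maj_n$. Note that
$R_\nu(-f)=R_\nu(f)$.

Conjecture~8.1 of Kalai~\cite{Kalai}, in the formulation
of~\cite[Remark~3.9]{Keller}, says that for every $m$ and every $\nu$, majority
maximizes $R_\nu$ among the neutral symmetric GSWFs. For $m=3$ and the uniform
distribution, this holds up to an error $o(1)$ by the ``Majority is Stablest''
theorem of Mossel, O'Donnell, and Oleszkiewicz~\cite{MOO}.
Keller~\cite{Keller} studied the even distributions on three alternatives.
They are described by the probabilities $\alpha,\beta,\gamma$ of the orderings
$ABC$, $BCA$, $CAB$, where $\alpha+\beta+\gamma=1/2$. He deduced the
asymptotic form of the conjecture from~\cite{MOO} when
$\alpha,\beta,\gamma\leq1/4$, that is, on one quarter of the triangle of
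parameters.

On the other three quarters, $R_\nu(f)$ involves a {\it difference} of noise
stabilities of $f$, and the Majority is Stablest theorem bounds one of the
terms in the wrong direction. The Gaussian inequalities for several sets
in~\cite{IM,Neeman} do not apply either, as they require non-negative
correlations. Our main result covers all the parameters, and removes the error
term.

\begin{theorem}\label{Thm:Main}
Let $\nu$ be a positive even distribution on three alternatives. There is
$n_0=n_0(\nu)$ such that for every odd $n\geq n_0$, and every neutral symmetric
GSWF $f\neq\pm\Maj_n$ on $n$ voters,
\[
R_\nu(f)<R_\nu(\Maj_n).
\]
\end{theorem}

If $\nu$ is even but not positive, every neutral GSWF is always rational, so
the conjecture is trivial. The lower bound on $n$ cannot be omitted
(Remark~\ref{Rem:Nine}). An asymptotic version of the theorem, with small
influences in place of symmetry, is given in Corollary~\ref{Cor:Influence}.

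Next we show that Theorem~\ref{Thm:Main} does not extend to other
distributions or to more alternatives. Limits in $n$ are taken along odd
integers.

\begin{theorem}\label{Thm:Negative}
\begin{enumerate}
\item Let $\nu$ be a positive distribution on three alternatives that is not
even. Then either $R_\nu(\Maj_n)\to1$, or there are neutral GSWFs $f_n$,
invariant under all permutations of the voters, such that
$\lim R_\nu(f_n)>\lim R_\nu(\Maj_n)$.
\item For every $m\geq4$ there are a positive even distribution $\nu$ on $m$
alternatives and $c>0$ such that for infinitely many odd $n$, some monotone
neutral symmetric GSWF $f_n$ satisfies $R_\nu(f_n)\geq R_\nu(\Maj_n)+c$.
\end{enumerate}
\end{theorem}

In particular, we obtain a complete list of the positive distributions on three
alternatives for which majority is asymptotically optimal.

A weaker demand than rationality is that the society have a {\it Condorcet
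winner}, an alternative which it prefers to each of the others. Denote the
probability of this event by $C_\nu(f)$. Isaksson and Mossel~\cite{IM} proved
that under the uniform distribution, majority asymptotically maximizes $C_\nu$
among the neutral rules with small influences, for every $m$. For general even
distributions there is a threshold between four and five alternatives.

\begin{theorem}\label{Thm:Winner}
With $C_\nu$ in place of $R_\nu$, Theorem~\ref{Thm:Main} holds on three and on
four alternatives, and Theorem~\ref{Thm:Negative}(2) holds for every $m\geq5$.
\end{theorem}

The analytic input to Theorem~\ref{Thm:Main} concerns Gaussian space. Borell's
inequality~\cite{Borell} says that the noise stability of a half-space is at
least that of any set of the same measure. We prove that the gaps in this
inequality at different correlations control one another. (The notation is
recalled in Section~\ref{Sec:Prelim}.)

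\begin{theorem}\label{Thm:Gauss}
Let $F:\mathbb{R}^n\to[-1,1]$ be measurable, and let $H$ be a $\pm1$-valued
half-space with the same Gaussian expectation. Then
\[
\frac{\Stab_\rho(H)-\Stab_\rho(F)}{1-\rho}
\]
is a non-decreasing function of $\rho\in[0,1)$.
\end{theorem}

This function vanishes at $\rho=0$, and Borell's inequality is the assertion
that it is non-negative.

\medskip

Section~\ref{Sec:Prelim} collects the known results that we use. In
Section~\ref{Sec:Upper} we prove Theorem~\ref{Thm:Gauss} and deduce that any
symmetric rule which competes with majority is close to it. In
Section~\ref{Sec:Exact} we show that every such rule is strictly worse than
majority, which proves Theorem~\ref{Thm:Main}. Section~\ref{Sec:Better}
contains the counterexamples, and also answers a question of~\cite{Keller} on
balanced GSWFs.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Noise Stability and the Probability of a Rational Outcome}

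Inner products and norms on $\{-1,1\}^n$ refer to the uniform measure. For a
function with Fourier-Walsh expansion $f=\sum_S\hat f(S)\prod_{i\in S}x_i$ and
for $-1\leq\rho\leq1$, put
\[
W_k(f)=\sum_{|S|=k}\hat f(S)^2,\qquad
\Stab_\rho(f)=\langle f,T_\rho f\rangle=\sum_k\rho^kW_k(f).
\]
Here $T_\rho f(x)=\E f(y)$, where $y$ is {\it $\rho$-correlated} with $x$: its
coordinates are independent and $\E y_i=\rho x_i$. If $f$ takes values in
$\{-1,0,1\}$ and $0\leq\rho\leq1$, the Bonami-Beckner inequality
(see~\cite[Chapter~9]{ODonnell}) gives
\begin{equation}\label{Eq:Hyper}
\Stab_\rho(f)\leq\Pr[f\neq0]^{2/(1+\rho)}.
\end{equation}
We write
\[
\Gamma(\rho)=\frac2\pi\arcsin\rho,\qquad
\kappa(\rho)=\Gamma'(\rho)=\frac{2}{\pi\sqrt{1-\rho^2}}.
\]
By Sheppard's formula, $\E[\sgn X\sgn Y]=\Gamma(\rho)$ for centered jointly
Gaussian $X,Y$ with correlation $\rho$. Hence
$\Stab_\rho(\Maj_n)\to\Gamma(\rho)$.

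On three alternatives, let $x,y,z\in\{-1,1\}^n$ be the preferences on the pairs
$(A,B)$, $(B,C)$, $(C,A)$, and let $f,g,h$ decide these pairs. The outcome is
irrational when $f(x)=g(y)=h(z)$, so the probability of a rational outcome is
\begin{equation}\label{Eq:General}
\frac34-\frac14\E\big[f(x)g(y)+g(y)h(z)+h(z)f(x)\big].
\end{equation}
If $\nu$ is even, then $x,y,z$ are uniformly distributed, and their pairwise
correlations are $4\alpha-1$, $4\beta-1$, $4\gamma-1$. Let
$r_1\geq r_2\geq r_3$ be the numbers $1-4\alpha$, $1-4\beta$, $1-4\gamma$ in
non-increasing order. For a neutral GSWF we get the formula of Kalai and
Keller~\cite{Kalai,Keller}:
\begin{equation}\label{Eq:Formula}
R_\nu(f)=\frac34+\frac14\sum_{i=1}^3\Stab_{r_i}(f).
\end{equation}
When $\nu$ is also positive,
\begin{equation}\label{Eq:r}
r_1+r_2+r_3=1,\qquad -1<r_i<1.
\end{equation}
It follows that $r_2+r_3>0$, so $r_1,r_2>0$. The case left open
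in~\cite{Keller} is $r_3<0$.

\subsection{Gaussian Space}

Let $G,G'$ be independent standard Gaussian vectors in $\mathbb{R}^n$, and let
$\varphi,\Phi$ be the standard normal density and distribution function. For
$F:\mathbb{R}^n\to\mathbb{R}$, put $T_\rho F(x)=\E F(\rho x+\sqrt{1-\rho^2}G')$
and $\Stab_\rho(F)=\E[F(G)T_\rho F(G)]$. Then
$\Stab_\rho(F)=\sum_k\rho^kW_k(F)$, where $W_k(F)$ is the squared norm of the
degree $k$ part of the Hermite expansion. A multilinear polynomial has the same
weights $W_k$ on the cube and in Gaussian space.

\begin{theorem}[Borell~\cite{Borell}]\label{Thm:Borell}
Let $0\leq\rho\leq1$, let $A_1,A_2\subset\mathbb{R}^n$ be measurable, and let
$A_i^*=\{x:x_1\geq t_i\}$ have the same Gaussian measure as $A_i$. Then
$\E[1_{A_1}T_\rho1_{A_2}]\leq\E[1_{A_1^*}T_\rho1_{A_2^*}]$.
\end{theorem}

The {\it influence} of the $i$-th variable on a multilinear polynomial $P$ is
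$\sum_{S\ni i}\hat P(S)^2$.

\begin{theorem}[{\cite[Theorem~2.1]{MOO}}]\label{Thm:Invariance}
Let $P$ be a multilinear polynomial of degree at most $d$ and variance $1$,
with all influences at most $\tau$. If $x$ is uniform in $\{-1,1\}^n$, the
distribution functions of $P(x)$ and $P(G)$ differ everywhere by
$O(d\tau^{1/(8d)})$.
\end{theorem}

Let $\zeta(t)$ be the square of the distance from $t$ to $[-1,1]$. If $P_l$
are multilinear polynomials of bounded degree, with mean zero and variance at
most $1$, whose maximal influences tend to zero, then
\begin{equation}\label{Eq:Zeta}
\E\zeta(P_l(G))-\E\zeta(P_l(x))\to0.
\end{equation}
This is trivial along a subsequence on which the variance tends to zero. If the
variance is bounded below, Theorem~\ref{Thm:Invariance} and Chebyshev's
inequality show that the difference of the distribution functions tends to zero
in $L^1(\mathbb{R})$. This suffices, since $t^2-\zeta(t)$ is Lipschitz and the
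second moments agree.

We also need the local central limit theorem (see~\cite[Chapter~VII]{Petrov}).
Fix $|\rho|<1$, and let $Y$ be a sum of $N$ independent $\pm1$-valued
variables, each with mean $\rho$ or $-\rho$. Then for $a\equiv N\pmod 2$,
\begin{equation}\label{Eq:LLT}
\Pr[Y=a]=\frac{2}{\sqrt{(1-\rho^2)N}}\,
\varphi\Big(\frac{a-\E Y}{\sqrt{(1-\rho^2)N}}\Big)+o(N^{-1/2}),
\end{equation}
uniformly in $a$ and in the signs of the means.

\subsection{Functions on a Slice of the Cube}

Write $s(x)=x_1+\cdots+x_n$ and $\pi_n(a)=\Pr[s=a]$. For $0\leq j\leq n/2$, let
$V_j$ be the span of the polynomials
\begin{equation}\label{Eq:Chi}
\chi=(x_{u_1}-x_{v_1})\cdots(x_{u_j}-x_{v_j}),
\end{equation}
where the $2j$ indices are distinct. We give $V_j$ the inner product of the
whole cube. We use two classical facts (see~\cite{Dunkl,Filmus,FM}). The spaces
$V_j$ are pairwise non-isomorphic, absolutely irreducible representations of
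the symmetric group. Every function on the slice $\{s=a\}$ is the restriction
of a unique element of $\bigoplus_{j\leq(n-|a|)/2}V_j$.

Let $P_{N,\rho}(a,b)=\Pr[s(x)=a,\ s(y)=b]$, where $x$ is uniform in
$\{-1,1\}^N$ and $y$ is $\rho$-correlated with $x$. For $d\in V_j$ and
$e\in V_k$ we have
\begin{equation}\label{Eq:Schur}
\big\langle d\,1_{\{s=a\}},T_\rho(e\,1_{\{s=b\}})\big\rangle=
\begin{cases}
\rho^jP_{n-2j,\rho}(a,b)\langle d,e\rangle,&j=k,\\
0,&j\neq k.
\end{cases}
\end{equation}
Indeed, the left side is a permutation-invariant bilinear form, so by Schur's
lemma it is enough to check the case $d=e=\chi$. Where $\chi\neq0$, the sum $s$
equals the sum of the $n-2j$ variables absent from $\chi$. The expectation
therefore factors, and $T_\rho\chi=\rho^j\chi$ gives~(\ref{Eq:Schur}). Taking
$\rho=1$, we see that the spaces $V_j$ are orthogonal on every slice, and that
for $d\in V_j$,
\begin{equation}\label{Eq:SliceNorm}
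\E[d^2\mid s=a]=\frac{\pi_{n-2j}(a)}{\pi_n(a)}\,\|d\|^2.
\end{equation}

\section{Upper Bounds on the Probability of a Rational Outcome}
\label{Sec:Upper}

\subsection{The Deficit in Borell's Inequality}

We bound $\Stab_\rho+(1-\rho)\frac{d}{d\rho}\Stab_\rho$ by the expectation of a
convex function of $T_{\sqrt\rho}F$. The two estimates involved are known. The
first is the gradient bound of Bakry and Ledoux~\cite{BL}, which also drives
Eldan's proof of Borell's inequality~\cite{Eldan}, and the second is a form of
Borell's inequality itself. They can be combined without loss because the
function $\Psi$ below is convex.

\begin{proof}[Proof of Theorem~\ref{Thm:Gauss}]
For $u=2\Phi(t)-1$ define $I(u)=2\varphi(t)$, and put $I(\pm1)=0$. Then
$I'(u)=-t$ and $II''=-1$. Hence $\Psi(u)=u^2+I(u)^2$ satisfies
$\Psi''=2(I')^2\geq0$, and is convex and continuous on $[-1,1]$.

Every $Q:\mathbb{R}^n\to[-1,1]$ satisfies
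\begin{equation}\label{Eq:LevelOne}
\big|\E[G\,Q(G)]\big|\leq I(\E Q),
\end{equation}
with equality for half-spaces. To see this when $|\E Q|<1$, write
$\E Q=2\Phi(t)-1$, fix a unit vector $e$, put $L=\langle e,G\rangle+t$, and
take expectations in $(\sgn L-Q)L\geq0$.

Fix $0<\rho<1$ and let $U=T_{\sqrt\rho}F$. Thus $U(x)=\E F_x$, where
$F_x(y)=F(\sqrt\rho\,x+\sqrt{1-\rho}\,y)$. Differentiating the Gaussian kernel
gives
\[
\nabla U(x)=\sqrt{\frac{\rho}{1-\rho}}\;\E[G'F_x(G')].
\]
By the Hermite expansion, $\E U^2=\Stab_\rho(F)$ and
$\E|\nabla U|^2=\sum_kk\rho^kW_k(F)$. Applying~(\ref{Eq:LevelOne}) to each
$F_x$, we obtain
\begin{equation}\label{Eq:Tangent}
\Stab_\rho(F)+(1-\rho)\frac{d}{d\rho}\Stab_\rho(F)\leq\E\Psi(U).
\end{equation}
For $H$ in place of $F$ this is an equality, since each $H_x$ is a half-space.

Let $U^*=T_{\sqrt\rho}H$. We claim that $\E(U-t)_+\leq\E(U^*-t)_+$ for every
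real $t$. We may assume that $H$ is an increasing function of $x_1$. Apply
Theorem~\ref{Thm:Borell} in dimension $n+1$ to
\[
A_1=\{(x,x_{n+1}):U(x)>t\},\qquad
A_2=\{(x,x_{n+1}):2\Phi(x_{n+1})-1\leq F(x)\}.
\]
The set $A_1$ does not depend on $x_{n+1}$, and the average of $1_{A_2}$ over
$x_{n+1}$ is $(1+F)/2$. Therefore
\[
\E(U-t)_+=\E[1_{A_1}(U-t)]\leq\E[1_{A_1^*}(U^*-t)]\leq\E(U^*-t)_+.
\]
Since $\E U=\E U^*$ and $\Psi$ is convex, it follows that
$\E\Psi(U)\leq\E\Psi(U^*)$. By~(\ref{Eq:Tangent}), the deficit
$\delta(\rho)=\Stab_\rho(H)-\Stab_\rho(F)$ satisfies
$\delta+(1-\rho)\delta'\geq0$. This says that $\delta(\rho)/(1-\rho)$ has a
non-negative derivative.
\end{proof}

The next lemma explains why the normalization by $1-\rho$ is the one we need.

\begin{lemma}\label{Lemma:Three}
Let $u$ be an odd real-analytic function on $(-1,1)$, not identically zero,
such that $u(\rho)/(1-\rho)$ is non-decreasing on $[0,1)$. If
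$r_1\geq r_2\geq r_3$ satisfy~(\ref{Eq:r}), then $u(r_1)+u(r_2)+u(r_3)>0$.
\end{lemma}

\begin{proof}
The function $v(\rho)=u(\rho)/(1-\rho)$ is analytic, vanishes at $0$, and is
not constant. It is therefore strictly increasing on $[0,1)$. This settles the
case $r_3\geq0$. If $r_3<0$, put $\rho=-r_3$. Then $\rho<r_2$ and
$1-\rho=(1-r_1)+(1-r_2)$, so
\[
u(r_1)+u(r_2)-u(\rho)=\sum_{i=1}^2(1-r_i)\big(v(r_i)-v(\rho)\big)>0.\qedhere
\]
\end{proof}

\subsection{Back to the Discrete Cube}

Call a sequence $f_l:\{-1,1\}^{n_l}\to\{-1,1\}$ {\it diffuse} if for every
fixed $d$,
\[
\max_i\sum_{S\ni i,\ |S|\leq d}\hat f_l(S)^2\to0.
\]
A sequence of symmetric functions with $n_l\to\infty$ is diffuse, because the
$n_l$ sums are equal and their total is at most $d$.

\begin{proposition}\label{Prop:Asymptotic}
Let $\nu$ be a positive even distribution on three alternatives, and let $f_l$
be a diffuse sequence of odd functions. Then
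\[
\limsup_l R_\nu(f_l)\leq R^*:=\frac34+\frac14\sum_{i=1}^3\Gamma(r_i).
\]
Moreover, if $R_\nu(f_l)\to R^*$, then $W_1(f_l)\to2/\pi$.
\end{proposition}

\begin{proof}
It suffices to treat a subsequence along which $W_k(f_l)\to w_k$ for every $k$.
Then $\sum w_k\leq1$, and $\Stab_\rho(f_l)\to\sum w_k\rho^k$ for $|\rho|<1$.
The function $\delta(\rho)=\Gamma(\rho)-\sum w_k\rho^k$ is odd and analytic on
$(-1,1)$. We claim that $\delta(\rho)/(1-\rho)$ is non-decreasing on $[0,1)$.

Fix $0<\theta<1$ and $d$, and let $P_l$ be the part of $T_\theta f_l$ of degree
at most $d$. Since $|T_\theta f_l|\leq1$ and $\|P_l-T_\theta f_l\|\leq\theta^d$,
Equation~(\ref{Eq:Zeta}) gives $\E\zeta(P_l(G))\leq\theta^{2d}+o(1)$. Let
$F_l=\max(-1,\min(P_l,1))$, regarded as a function on Gaussian space. It is
odd, and its $L^2$ distance from $P_l$ is at most $\theta^d+o(1)$. Hence for
$0\leq\rho<1$,
\[
\big|\Stab_\rho(F_l)-\Stab_{\theta^2\rho}(f_l)\big|\leq3\theta^d+o(1).
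\]
By Theorem~\ref{Thm:Gauss}, $(\Gamma(\rho)-\Stab_\rho(F_l))/(1-\rho)$ is
non-decreasing. The claim follows by letting $l\to\infty$, then $d\to\infty$,
and then $\theta\to1$.

By~(\ref{Eq:Formula}), $R^*-R_\nu(f_l)\to\frac14\sum_i\delta(r_i)$. By
Lemma~\ref{Lemma:Three}, this limit is positive unless $\delta\equiv0$, and in
the latter case $w_1=\Gamma'(0)=2/\pi$.
\end{proof}

A sequence whose maximal influences tend to zero is diffuse, so we obtain:

\begin{corollary}\label{Cor:Influence}
For every positive even distribution on three alternatives and every
$\epsilon>0$, there is $\tau>0$ such that every neutral GSWF with all
influences at most $\tau$ has a rational outcome with probability at most
\[
\frac34+\frac{\arcsin(1-4\alpha)+\arcsin(1-4\beta)+\arcsin(1-4\gamma)}{2\pi}
+\epsilon.
\]
The same holds for every neutral symmetric GSWF on sufficiently many voters.
Majority attains the bound, without the $\epsilon$, in the limit.
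\end{corollary}

\begin{remark}
In the range $r_3<0$ it matters that the three pairs are decided by the same
function. Take $\alpha=\beta=1/40$ and $\gamma=9/20$. Let $g$ be the majority
of all the voters, and let $f,h$ be the majorities of two disjoint sets of
$(1/2-o(1))n$ voters. By~(\ref{Eq:General}), the probability of a rational
outcome tends to $\frac34+\frac12\Gamma(0.9/\sqrt2)\approx0.970$, whereas
$R^*\approx0.959$.
\end{remark}

\section{Exact Optimality of the Majority Rule}\label{Sec:Exact}

Suppose that Theorem~\ref{Thm:Main} fails for $\nu$. Then along a sequence of
odd $n\to\infty$ there are odd symmetric functions $f\neq\pm M$ with
$R_\nu(f)\geq R_\nu(M)$, where $M=\Maj_n$. Asymptotic notation in this section
refers to this sequence, and constants may depend on $\nu$ and on a fixed
$\rho$.

By Proposition~\ref{Prop:Asymptotic}, $W_1(f)\to2/\pi$. The first-level
coefficients of $f$ are all equal, so $W_1(f)=(\E[fs])^2/n$. Replacing $f$ by
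$-f$ if necessary, we get that $\E[fs]/\sqrt n$ tends to $\sqrt{2/\pi}$, which
is also the limit of $\E|s|/\sqrt n$. Thus $\E[|s|\,1_{\{f\neq M\}}]=o(\sqrt n)$,
and the central limit theorem gives
\[
p:=\Pr[f\neq M]\to0.
\]
Let $\Delta=(M-f)/2$. This function is odd and symmetric, and at each point it
equals either $0$ or $M$. By~(\ref{Eq:Formula}),
\begin{equation}\label{Eq:Expansion}
R_\nu(M)-R_\nu(f)=\sum_{i=1}^3\langle\Delta,T_{r_i}M\rangle
-\sum_{i=1}^3\langle\Delta,T_{r_i}\Delta\rangle.
\end{equation}
We shall show that the right side is positive. When $\Delta$ is supported near
the middle slices, the two sums can have the same order of magnitude however
small $p$ is, so we need their leading constants.

Choose $h\to0$ such that $h\sqrt n\to\infty$ and
$p^{(1-r_1)/(1+r_1)}=o(h)$. Let $\mathcal W$ be the set of odd integers $a$
with $|a|\leq h\sqrt n$. Write $\Delta=\Din+\Dout$, where
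$\Din=\Delta\,1_{\{s\in\mathcal W\}}$, and define
\[
\mu_a=\Pr[f\neq M\mid s=a],\qquad
\Kin=\frac1n\sum_{a\in\mathcal W}|a|\mu_a,\qquad
\Kout=\E\Big[|\Dout|\min\Big(\frac{|s|}{\sqrt n},1\Big)\Big].
\]
Since $f\neq M$, we have $\Kin+\Kout>0$.

\subsection{The Linear Term}

\begin{lemma}\label{Lemma:Linear}
For fixed $|\rho|<1$, we have
$\langle\Din,T_\rho M\rangle=(\rho\kappa(\rho)+o(1))\Kin$. Furthermore,
$\sum_i\langle\Dout,T_{r_i}M\rangle\geq c\Kout$ for some constant $c>0$ and all
large $n$.
\end{lemma}

\begin{proof}
Let $m_\rho(a)$ be the value of $T_\rho M$ on the slice $\{s=a\}$, and put
$g_\rho(t)=2\Phi(\rho t/\sqrt{1-\rho^2})-1$. We claim that, uniformly in $a$,
\begin{equation}\label{Eq:Profile}
m_\rho(a)=g_\rho(a/\sqrt n)+o\big(\min(|a|/\sqrt n,1)\big).
\end{equation}
The Berry-Esseen theorem gives the error $o(1)$. Next, changing one coordinate
gives $m_\rho(a+2)-m_\rho(a)=2\rho\Pr[Y=0]$, where $Y$ is the sum of the other
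$n-1$ noisy coordinates, and $\E Y=\rho(a+1)$. By~(\ref{Eq:LLT}), this
increment is $g_\rho((a+2)/\sqrt n)-g_\rho(a/\sqrt n)+o(n^{-1/2})$. Both
$m_\rho$ and $g_\rho$ are odd, so summing the increments from $-a$ to $a$ gives
the error $o(|a|/\sqrt n)$. This proves~(\ref{Eq:Profile}).

For $a\in\mathcal W$ we have $\pi_n(a)=(1+o(1))\sqrt{2/(\pi n)}$ and
$m_\rho(a)=(g_\rho'(0)+o(1))a/\sqrt n$. The first assertion follows, as
$\Delta=|\Delta|\sgn s$ and $\sqrt{2/\pi}\,g'_\rho(0)=\rho\kappa(\rho)$.

Since $r_2+r_3>0$, we have $g_{r_2}(t)+g_{r_3}(t)\geq0$ for $t\geq0$. Hence
$\sum_ig_{r_i}(t)\geq g_{r_1}(t)\geq2c\min(t,1)$ for a constant $c>0$, and the
second assertion follows from~(\ref{Eq:Profile}).
\end{proof}

\subsection{The Quadratic Term}

For $a\in\mathcal W$, write the restriction of $\Delta$ to $\{s=a\}$ as
$\sum_jd_j(a)$, with $d_j(a)\in V_j$ and $d_j(a)=0$ for $j>(n-|a|)/2$. Let
$J=\lfloor\log^2n\rfloor$. For $j\leq J$ and $a\in\mathcal W$, the ratio
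in~(\ref{Eq:SliceNorm}) is $1+o(1)$ uniformly. In particular, for large $n$,
\begin{equation}\label{Eq:Bessel}
\sum_{j\leq J}\|d_j(a)\|^2\leq2\mu_a.
\end{equation}
Adding these bounds over the slices would lose a logarithmic factor. To get the
sharp constant we couple the slices by a random maximal chain, as in Lubell's
proof of Sperner's theorem.

\begin{lemma}\label{Lemma:Chain}
Uniformly over all functions $w:\mathcal W\to[0,1]$,
\[
\sum_{j\leq J}\Big\|\sum_{a\in\mathcal W}w(a)d_j(a)\Big\|^2
\leq(1+o(1))\,n\Kin.
\]
\end{lemma}

\begin{proof}
Start from $(-1,\ldots,-1)$ and change the coordinates to $1$ one at a time, in
a uniformly random order. Let $X_a$ be the point visited on the slice
$\{s=a\}$; it is uniform on that slice. Put
$Z=\sum_{a\in\mathcal W}w(a)\Delta(X_a)$. Let $N_+$ and $N_-$ be the numbers of
positive and of negative $a\in\mathcal W$ with $\Delta(X_a)\neq0$. Then
$-N_-\leq Z\leq N_+$. A sum of $N$ distinct positive odd integers is at least
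$N^2$, so
\[
Z^2\leq N_+^2+N_-^2\leq\sum_{a\in\mathcal W}|a|\,|\Delta(X_a)|,
\qquad\mbox{and thus}\qquad \E Z^2\leq n\Kin.
\]

Given $X_1=x$, the point $X_a$ is obtained by flipping a uniformly random set
of $|a-1|/2$ coordinates. They are chosen among the negative coordinates of $x$
if $a\geq1$, and among the positive ones if $a<1$. Let $\theta_j(a)$ be the
probability that this set avoids $j$ specified eligible coordinates. We claim
that
\[
\E[d(X_a)\mid X_1=x]=\theta_j(a)\,d(x)\qquad(d\in V_j).
\]
It suffices to take $d=\chi$ as in~(\ref{Eq:Chi}). If $x_{u_l}=x_{v_l}$ for
some $l$, both sides vanish, as is seen by exchanging $u_l$ and $v_l$.
Otherwise each of the $j$ pairs contains exactly one eligible coordinate. Then
$\chi(X_a)=\chi(x)$ if none of these is flipped, and $\chi(X_a)=0$ otherwise.
This proves the claim.

Now apply Jensen's inequality to $\E[Z\mid X_1]$, and use orthogonality
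and~(\ref{Eq:SliceNorm}) on the slice $\{s=1\}$. We get
\[
\sum_{j\leq J}\Big\|\sum_{a\in\mathcal W}w(a)\theta_j(a)d_j(a)\Big\|^2
\leq(1+o(1))\,n\Kin.
\]
A union bound gives $0\leq1-\theta_j(a)=O(J/\sqrt n)$ for $j\leq J$ and
$a\in\mathcal W$. By~(\ref{Eq:Bessel}), deleting the factors $\theta_j(a)$
changes the vector in $\bigoplus_{j\leq J}V_j$ by a vector of norm at most
\[
O\Big(\frac J{\sqrt n}\Big)\sum_{a\in\mathcal W}\sqrt{\mu_a}
\leq O\Big(\frac J{\sqrt n}\Big)
\Big(\sum_{a\in\mathcal W}\frac1{|a|}\Big)^{1/2}\sqrt{n\Kin}
=o\big(\sqrt{n\Kin}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lemma:Quadratic}
For $0\leq j\leq J$, let $b_j=\frac1n\|\sum_{a\in\mathcal W}d_j(a)\|^2$. Then
$b_j=0$ unless $j$ is odd and $j\geq3$, and $\sum_jb_j\leq(1+o(1))\Kin$. For
every fixed $|\rho|<1$,
\begin{equation}\label{Eq:Quadratic}
\langle\Din,T_\rho\Din\rangle=\kappa(\rho)\sum_{j\leq J}\rho^jb_j+o(\Kin).
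\end{equation}
\end{lemma}

\begin{proof}
The bound on $\sum b_j$ is Lemma~\ref{Lemma:Chain} with $w\equiv1$. Since
$\Delta$ is odd, uniqueness of the expansion gives
$d_j(-a)=(-1)^{j+1}d_j(a)$, so $b_j=0$ for even $j$. Uniqueness also shows that
$d_1(a)$ is invariant under a transitive group. It is a linear form whose
coefficients sum to zero, so $d_1(a)=0$ and $b_1=0$.

Apart from the error term, both sides of~(\ref{Eq:Quadratic}) are odd in
$\rho$, so we may assume $0<\rho<1$. By~(\ref{Eq:Schur}),
\[
\langle\Din,T_\rho\Din\rangle=\sum_j\rho^jL_j,\qquad
L_j=\sum_{a,b\in\mathcal W}P_{n-2j,\rho}(a,b)\langle d_j(a),d_j(b)\rangle.
\]
The Cauchy-Schwarz inequality gives $|L_j|\leq\sum_a\pi_{n-2j}(a)\|d_j(a)\|^2$,
and so $\sum_j|L_j|\leq\|\Din\|^2\leq n\Kin$. Thus the terms with $j>J$
contribute at most $\rho^Jn\Kin=o(\Kin)$.

Let $j\leq J$ and $N=n-2j$. For $z\in\{-1,1\}^N$, let $q_z(a)$ be the
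probability that a vector which is $\sqrt\rho$-correlated with $z$ has sum $a$.
Then $P_{N,\rho}(a,b)=\E_z[q_z(a)q_z(b)]$, and hence
\[
L_j=\E_z\Big\|\sum_{a\in\mathcal W}q_z(a)d_j(a)\Big\|^2.
\]
By~(\ref{Eq:LLT}) and since $h\to0$, we have $q_z(1)=O(n^{-1/2})$ and
$q_z(a)-q_z(1)=o(n^{-1/2})$, uniformly in $z$, in $a\in\mathcal W$, and in
$j\leq J$. Applying Lemma~\ref{Lemma:Chain} to the rescaled positive and
negative parts of $q_z(a)-q_z(1)$, we find that
\[
\Big\|\sum_{a\in\mathcal W}q_z(a)d_j(a)-q_z(1)\sum_{a\in\mathcal W}d_j(a)\Big\|
=o\big(\sqrt{\Kin}\big).
\]
Finally, $n\E_z[q_z(1)^2]=nP_{N,\rho}(1,1)\to\kappa(\rho)$, again
by~(\ref{Eq:LLT}). Therefore $L_j=\kappa(\rho)b_j+o(\Kin)$ uniformly in
$j\leq J$. Summing with the weights $\rho^j$ proves~(\ref{Eq:Quadratic}).
\end{proof}

\subsection{Comparing the Two Terms}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $p'=\Pr[\Dout\neq0]$. Then $p'\leq p$ and $hp'\leq\Kout$. By~(\ref{Eq:Hyper})
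and the choice of $h$,
\[
\Stab_{r_1}(\Dout)\leq p'\,p^{(1-r_1)/(1+r_1)}=o(\Kout).
\]
By Lemma~\ref{Lemma:Quadratic}, $\Stab_{r_1}(\Din)=O(\Kin)$. Since
$|r_i|\leq r_1$, the Cauchy-Schwarz inequality in the Fourier-Walsh expansion
now gives
\[
\langle\Delta,T_{r_i}\Delta\rangle=\langle\Din,T_{r_i}\Din\rangle+o(\Kin+\Kout).
\]
For odd $j$ put $\lambda_j=\sum_i\kappa(r_i)r_i^j$. Substituting
Lemmas~\ref{Lemma:Linear} and~\ref{Lemma:Quadratic} in~(\ref{Eq:Expansion}),
we obtain
\[
R_\nu(M)-R_\nu(f)\geq c\Kout+\lambda_1\Kin
-\sum_{3\leq j\leq J,\ j\ {\rm odd}}\lambda_jb_j-o(\Kin+\Kout).
\]
For odd $j$, Lemma~\ref{Lemma:Three} applies to
$u(\rho)=\kappa(\rho)(\rho^j-\rho^{j+2})$, because
$u(\rho)/(1-\rho)=\kappa(\rho)\rho^j(1+\rho)$ is increasing. Hence
$\lambda_1>\lambda_3>\lambda_5>\cdots$, and all these numbers are positive
since they tend to zero. It follows that
\[
R_\nu(M)-R_\nu(f)\geq c\Kout+(\lambda_1-\lambda_3)\Kin-o(\Kin+\Kout)>0
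\]
for large $n$. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Winner} for $m\leq4$]
For $m=3$ we have $C_\nu=R_\nu$. A tournament on four vertices is either
transitive, or a cyclic triangle together with a winner, or a cyclic triangle
together with a loser, or strongly connected with two cyclic triangles. In each
case, the number of cyclic triangles is
$1_{\{\text{no winner}\}}+1_{\{\text{no loser}\}}$. If $\nu$ is even and $f$ is
odd, these two events are equally likely. Hence
\[
1-C_\nu(f)=\frac12\sum_{\nu'}\big(1-R_{\nu'}(f)\big),
\]
where $\nu'$ ranges over the restrictions of $\nu$ to the four triples of
alternatives. Each $\nu'$ is positive and even, so Theorem~\ref{Thm:Main}
applies to every term.
\end{proof}

\section{Rules That Are More Rational Than Majority}\label{Sec:Better}

\subsection{Distributions That Are Not Even}

\begin{proof}[Proof of Theorem~\ref{Thm:Negative}(1)]
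Consider the biases $\E x_1,\E y_1,\E z_1$. They are not all zero, since $\nu$
is not even. If two of them have opposite signs, then $R_\nu(\Maj_n)\to1$ by
the law of large numbers. Otherwise we may assume that all three are
non-negative, because reversing all the orderings does not change $R_\nu(f)$.
Since $\nu$ is positive, $\E[x_1y_1]$, $\E[y_1z_1]$, and $\E[z_1x_1]$ lie in
$(-1,1)$.

If at least two biases are positive, then $\lim R_\nu(\Maj_n)$ is $0$ or $1/2$.
On the other hand, by~(\ref{Eq:General}) the odd function
$f_n(x)=x_1\cdots x_n$ satisfies $R_\nu(f_n)\to3/4$.

In the remaining case we may assume that $\E x_1=\E y_1=0$ and
$\E z_1=b\in(0,1)$. Let $f_n=-\Maj_n$ where $bn/2<|s|<bn$, and $f_n=\Maj_n$
elsewhere. With probability tending to $1$, the two rules agree on $x$ and on
$y$, while $\Maj_n(z)=1$ and $f_n(z)=\sgn(s(z)-bn)$. By~(\ref{Eq:General}) and
the central limit theorem,
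\[
R_\nu(f_n)-R_\nu(\Maj_n)\to
-\frac14\Gamma\Big(\frac{\E[y_1z_1]}{\sqrt{1-b^2}}\Big)
-\frac14\Gamma\Big(\frac{\E[z_1x_1]}{\sqrt{1-b^2}}\Big).
\]
Every ordering satisfies $x_1y_1+y_1z_1+z_1x_1=-1$, so
$\E[y_1z_1]+\E[z_1x_1]<0$. As $\Gamma$ is odd and strictly increasing, the
limit is positive.
\end{proof}

\subsection{More Than Three Alternatives}

We shall find even distributions for which a little independent noise, added to
the margins of the pairwise contests, makes the outcome {\it more} rational.
Such noise can be produced by a monotone function of the votes.

Fix an orientation of each pair $e$ of alternatives, and let $\xi_e=\pm1$ be
the preference of a single voter on $e$. For an even distribution $\nu$, let
$X=(X_e)$ be a centered Gaussian vector with covariances
$\Sigma_{ee'}=\E[\xi_e\xi_{e'}]$, and let $Z=(Z_e)$ be an independent standard
Gaussian vector. Let $\Theta$ be the indicator, on the set of possible
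outcomes, either of rationality or of the existence of a Condorcet winner. Put
\[
P_\nu(\epsilon)=\E\,\Theta(\sgn(X+\epsilon Z)),
\]
with signs taken coordinatewise. Thus $P_\nu(0)$ is the limiting probability of
the property under majority. We use repeatedly that the law of the signs of a
centered Gaussian vector is continuous in the covariance matrix, as long as the
diagonal entries are positive.

\begin{lemma}\label{Lemma:Realize}
Suppose that $P_\nu(\epsilon)>P_\nu(0)$ for some even $\nu$ on $m_0$
alternatives and some $\epsilon>0$. Then for every $m\geq m_0$, the conclusion
of Theorem~\ref{Thm:Negative}(2) holds for the property described by $\Theta$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\nu$ is positive and $\epsilon$ is
transcendental. Then $|\Sigma_{ee'}|<1$ for $e\neq e'$. Let $g_t$ be the
recursive majority of three on $k=3^t$ variables. The number $\Stab_\rho(g_t)$
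is obtained from $\rho$ by $t$ iterations of the map
$\rho\mapsto(3\rho+\rho^3)/4$, so it tends to zero for $|\rho|<1$. Also
$W_1(g_t)=(3/4)^t\to0$. Define
\[
\psi(x)=\frac{x_1+\cdots+x_k}{\sqrt k}+\epsilon\,g_t(x).
\]
If $\psi$ is applied to the preferences of $k$ voters on each pair, the
resulting vector has covariances $\Stab_{\Sigma_{ee'}}(\psi)$. As $t\to\infty$,
this matrix tends to $\Sigma+\epsilon^2\mathrm{Id}$.

For $n$ an odd multiple of $k$, divide the voters into blocks of size $k$, and
let $f_n$ be the sign of the sum of the values of $\psi$ on the blocks. The sum
never vanishes, by the choice of $\epsilon$. The function $f_n$ is monotone,
odd, and symmetric. Fix a large $t$. By the central limit theorem, the limiting
probability of the property under $f_n$ is close to $P_\nu(\epsilon)$, and so
exceeds the one under majority.

To add an alternative, replace an alternative $A$ by two copies that are
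adjacent in each voter's ranking, in an order chosen by a fair coin. The new
distribution is even. A neutral rule treats the two copies identically against
every third alternative, so the probabilities of rationality and of a Condorcet
winner do not change. Repeat this until there are $m$ alternatives. Finally,
mix the distribution with a small multiple of the uniform one. As $t$ is fixed,
both limiting probabilities are continuous in the distribution, and the strict
inequality persists.
\end{proof}

Our distributions come from a partial order $\mathcal P$ on the alternatives.
Let $E_0\neq\emptyset$ be the set of its comparable pairs, oriented according
to $\mathcal P$. Let $\nu_0$ be a distribution whose support is the set of all
linear extensions of $\mathcal P$, and let $\nu$ be the average of $\nu_0$ and
its reverse. Let $Y=(Y_e)_{e\notin E_0}$ be a centered Gaussian vector with
covariances $\mathrm{Cov}_{\nu_0}(\xi_e,\xi_{e'})$. Write an outcome as
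$(u,v)$, where $u$ lists the decisions on $E_0$, and expand
\[
\Theta(u,v)=\sum_{F\subset E_0}\Theta_F(v)\prod_{e\in F}u_e.
\]

\begin{lemma}\label{Lemma:Derivative}
If $\Theta_F=0$ whenever $|F|\geq3$, then as $\epsilon\downarrow0$,
\[
P_\nu(\epsilon)=P_\nu(0)-\frac{2\sqrt2}{\pi}\,\epsilon
\sum_{|F|=2}\E\,\Theta_F(\sgn Y)+o(\epsilon).
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard normal variable independent of $Y$ and $Z$. Comparing
covariances, we may take $X_e=G$ for $e\in E_0$, and
$X_e=\E_{\nu_0}[\xi_e]\,G+Y_e$ for $e\notin E_0$. Two incomparable alternatives
are adjacent in some linear extension, and exchanging them changes only one
coordinate of $\xi$. Hence the vectors $(\xi_e)_{e\notin E_0}$ in the support
of $\nu_0$ affinely span the whole space, and $Y$ is non-degenerate.

A term with $|F|\leq1$ is therefore the expectation of a bounded function of a
non-degenerate Gaussian vector. The noise changes its covariance matrix by
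$\epsilon^2\mathrm{Id}$, and so changes the term by $O(\epsilon^2)$.

For $F=\{e,e'\}$, write $u_eu_{e'}=1-2\cdot1_{\{u_e\neq u_{e'}\}}$. The
contribution of the constant $1$ again changes by $O(\epsilon^2)$. The event
$u_e\neq u_{e'}$ occurs when $-G$ lies between $\epsilon Z_e$ and
$\epsilon Z_{e'}$. Its probability is
\[
\big(\varphi(0)\,\E|Z_e-Z_{e'}|+o(1)\big)\epsilon
=\big(\sqrt2/\pi+o(1)\big)\epsilon.
\]
Conditioned on this event, $G$ tends to zero in probability, while the law of
$(Y_e,Z_e)_{e\notin E_0}$ is unchanged. So the conditional law of $v$ tends to
the law of $\sgn Y$, and the lemma follows.
\end{proof}

It remains to find examples in which the sum in Lemma~\ref{Lemma:Derivative} is
negative. In what follows, a sign indexed by $AC$ equals $1$ when $A$ is
preferred to $C$.

\begin{proof}[Proof of Theorem~\ref{Thm:Negative}(2)]
Let $\mathcal P$ consist of the two relations $A>B$ and $C>D$, and let $\Theta$
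indicate rationality. We claim that
\[
\Theta_{E_0}(v)=\frac18\,(v_{AC}v_{BD}-v_{AD}v_{BC}).
\]
If the product of the four signs $v_e$ is $1$, then $\Theta(u,v)$ depends on at
most one of $u_{AB},u_{CD}$, and both sides vanish. If the product is $-1$,
then $v$ is consistent with a unique ordering, in which $\{A,B\}$ and $\{C,D\}$
interlace. In that ordering $u_{AB}u_{CD}=v_{AC}v_{BD}$, so both sides equal
$v_{AC}v_{BD}/4$.

Define $\nu_0$ by the following table:
\[
\begin{array}{c|cccccc}
&ABCD&ACBD&ACDB&CABD&CADB&CDAB\\ \hline
8\nu_0&1&1&2&2&1&1\\ \hline
\xi_{AC}&+&+&+&-&-&-\\
\xi_{BD}&+&+&-&+&-&-\\
\xi_{AD}&+&+&+&+&+&-\\
\xi_{BC}&+&-&-&-&-&-
\end{array}
\]
The variables $\xi_{AC}$ and $\xi_{BD}$ are uncorrelated. The variables
$\xi_{AD}$ and $\xi_{BC}$ have variance $7/16$ and covariance $1/16$. Hence
$\E\,\Theta_{E_0}(\sgn Y)=-\Gamma(1/7)/8<0$, and the assertion follows from
Lemmas~\ref{Lemma:Derivative} and~\ref{Lemma:Realize}.
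\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Winner} for $m\geq5$]
Let $\mathcal P$ be the chain $B>A>C$ together with two unrelated alternatives
$D,E$, and let $\Theta$ indicate the existence of a Condorcet winner. For
$V\in\{A,B,C\}$, let $t_V(v)$ indicate that $V$ beats both $D$ and $E$. Up to a
term that does not depend on $u$,
\[
4\Theta=(1-u_{BA})(1+u_{AC})\,t_A+(1+u_{BA})(1+u_{BC})\,t_B
+(1-u_{AC})(1-u_{BC})\,t_C.
\]
There is no cubic term in $u$, and $\sum_{|F|=2}\Theta_F=(t_B+t_C-t_A)/4$. We
have $\E\,t_V(\sgn Y)=(1+\Gamma(\sigma_V))/4$, where $\sigma_V$ is the
correlation coefficient of $\xi_{VD}$ and $\xi_{VE}$ under $\nu_0$. So we need
\[
1+\Gamma(\sigma_B)+\Gamma(\sigma_C)<\Gamma(\sigma_A).
\]
Under the uniform distribution on the four orderings $DBEAC$, $EBDAC$, $BADCE$,
$BAECD$, we have $\sigma_A=1$ and $\sigma_B=\sigma_C=-1/3$, and the inequality
holds. It still holds after we give a small positive weight to the other linear
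extensions. Lemmas~\ref{Lemma:Derivative} and~\ref{Lemma:Realize} complete the
proof.
\end{proof}

\subsection{Further Examples and an Open Question}

\begin{remark}\label{Rem:Nine}
Theorem~\ref{Thm:Main} can fail for small $n$. For
$(r_1,r_2,r_3)=(1-\epsilon,1-\epsilon,-1+2\epsilon)$,
Equation~(\ref{Eq:Formula}) gives
\[
R_\nu(f)=1-\frac{\epsilon^2}{4}\sum_kk(k-1)W_k(f)+O(\epsilon^3).
\]
The sum equals $315/32$ for $\Maj_9$, and only $45/8$ for the recursive
majority $g_2$ on nine voters. Thus $g_2$ is more rational than $\Maj_9$ when
$\epsilon$ is small.
\end{remark}

We also record an example concerning the {\it least} rational rules. Consider
GSWFs on three alternatives, not necessarily neutral, in which
$\E f=\E g=\E h=0$. Proposition~5.2 of~\cite{Kalai} states that under the
uniform distribution, they are rational with probability at least $2/3$.
Keller~\cite[Section~4.2]{Keller} noticed a gap in the argument, proved the
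bound $5/8$, and left open whether $2/3$ is correct. It is not.

\begin{example}
Let $n=4$, $g(y)=-y_1$, and $h(z)=\Maj_3(z_2,z_3,z_4)$. Then $\E[g(y)h(z)]=0$
and $\E[g(y)+h(z)\mid x]=x_1/3-T_{1/3}h(x)$. Let $f(x)$ be the sign of the last
expression. All three functions are odd. The value of $|T_{1/3}h|$ is $13/27$
with probability $1/4$, and $5/27$ otherwise. Hence
\[
\E\big[f(x)(g(y)+h(z))\big]=\E\max\big(1/3,|T_{1/3}h|\big)=\frac{10}{27}.
\]
By~(\ref{Eq:General}), the probability of a rational outcome is
$71/108<2/3$.
\end{example}

Our proof of Theorem~\ref{Thm:Main} passes to subsequences, and gives no
estimate on $n_0(\nu)$.

\begin{question}
How does the least possible $n_0(\nu)$ grow as $\nu$ approaches a distribution
supported on one ordering and its reverse, and which rules are optimal for
smaller numbers of voters?
\end{question}

\end{document}
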